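\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathfrak M}
\newcommand{\HH}{\mathfrak H}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vir}{{\rm vir}}

\begin{document}
\title[Non-tautological Severi cycles]
{Non-tautological cycles of curves on Hirzebruch surfaces
and on a toric threefold}
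\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare stable maps and embedded curves at the level of cycles on the
moduli space $\M_g$. The Gromov-Witten classes of toric varieties are
tautological. We prove that the classes of Severi varieties of Hirzebruch
surfaces are not, in infinitely many genera. With one tangency condition
allowed, we obtain examples for $g=12$ and for every $g \ge 16$. We also
find a generically unobstructed component of a Donaldson-Thomas moduli space
of a toric threefold whose class in $\M_{12}$ is nonzero, although every
Gromov-Witten class of the same dimension vanishes on $\M_{12}$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Maulik, Nekrasov, Okounkov and Pandharipande \cite{MNOP1, MNOP2} predicted
that stable maps and embedded curves give equivalent enumerative theories of
a threefold. An early case is due to Edidin and Qin \cite{EQ}, who treated
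certain products with an elliptic curve by means of the translation action.
The correspondence was later proved for toric threefolds \cite{MOOP} and,
in its stable pairs form, for many complete intersections \cite{PP}, for
threefolds with nef anticanonical class \cite{Par} and for toric pairs
\cite{MR}. These theorems compare numbers. A family of curves also
determines a cycle on the moduli space $\M_g$ of smooth curves of genus $g$.
In this paper, we show that the cycles defined by embedded curves and by
stable maps are of a different nature.

For stable maps, the expected answer is the following.

\begin{conjecture} \label{conj}
(\cite{LP}) The Gromov-Witten classes of a smooth projective variety lie in
the tautological subring of $H^*(\overline{\M}_{g,r}; \Q)$.
\end{conjecture}

This holds for toric varieties by virtual localization \cite{GP1}, for
curves \cite{Jan}, and for complete intersections in projective space
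\cite{ABPZ}. Non-tautological algebraic classes were discovered in
\cite{GP2} and studied further in \cite{vZ, Lia, ACC}. The examples there
are loci of curves covering a curve of positive genus. The basic one is the
locus $B_{g,h} \subset \M_g$ of double covers of curves of genus $h$, which
has dimension $2g-1-h$.

Our examples are the classical loci of curves on a surface. Let $\F_k$ be
the Hirzebruch surface with fiber class $f$ and with a section $\sigma$ of
self-intersection $k$. For $a \in \{0,1\}$, the integral curves of geometric
genus $g$ in $|4\sigma + af|$ form a Severi variety. It is irreducible when
nonempty \cite{Tyo}. Let
\[
V_g(k,a,3) \subset \M_g
\]
be the closure of the set of normalizations of its members. The ruling of
$\F_k$ maps each normalization to $\PP^1$ with degree $4$, and this map
always has a fiber of the form $2x_1+x_2+x_3$. Let $V_g(k,a,2)$ be the
closure of the set of those normalizations for which it has a fiber of the
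form $2x_1+2x_2$. The points $x_i$ need not be distinct.

\begin{theorem} \label{thm}
Let $g = 12$ or $g \ge 16$. Put $h=1$ if $g$ is even and $h=2$ if $g$ is
odd. Write
\[
g-h = 3k+2a+\ell, \qquad a \in \{0,1\}, \quad \ell \in \{2,3\};
\]
one can take $\ell = 3$ unless $g \equiv 2, 3 \pmod 6$. Then $V_g(k,a,\ell)$
has an irreducible component of dimension $2g-1-h$ whose class in
$H^*(\M_g; \Q)$ is not tautological. When $\ell = 3$, there is a rational
number $c>0$ such that
\begin{equation} \label{thm.1}
[V_g(k,a,3)] = -c \, [B_{g,h}] \ne 0
\end{equation}
in the rational Chow group of $\M_g$.
\end{theorem}
\begin{proof}
Combine the relation of Proposition~\ref{prop_rel} with the nonvanishing of
$[B_{g,h}]$ recalled in (T4) of Subsect.~\ref{subsect_taut}. A nonzero class
of codimension at least $g-1$ is not tautological, by (T1) there.
\end{proof}

For instance, the theorem applies to the curves
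\[
y^4 + b_1(t)y^3 + b_2(t)y^2 + b_3(t)y + b_4(t) = 0, \qquad \deg b_i \le 4i,
\]
with five nodes ($g=16$) or with four nodes ($g=17$). When $g=12$, the Severi
variety is open in the linear system $|4\sigma+f|$ on $\F_2$. Thus the smooth
curves of degree $9$ on a quadric cone in $\PP^3$ sweep out a
non-tautological cycle. This case leads to a statement about the moduli space
$\mathfrak I_n(X, \beta)$ of ideal sheaves of curves $Z \subset X$ with
$\chi(\OO_Z) = n$ and $[Z] = \beta$.

\begin{corollary} \label{cor}
Let $X$ be the toric threefold $\PP(\OO(1) \oplus \OO(3) \oplus \OO(5))$
of rank-$1$ quotients over $\PP^1$. There are a class $\beta$ and an
irreducible component $\mathfrak J$ of $\mathfrak I_{-11}(X, \beta)$ with the
following properties.

{\rm (i)} The general point of $\mathfrak J$ is a smooth curve $C$ of genus
$12$ with $H^1(N_{C/X}) = 0$.

{\rm (ii)} The closure of the image of $\mathfrak J \dashrightarrow \M_{12}$
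has dimension $22$, and its cohomology class is nonzero.

{\rm (iii)} Every Gromov-Witten class of $X$ of dimension $22$ on
$\overline{\M}_{12}$ restricts to zero in $H^*(\M_{12}; \Q)$.
\end{corollary}

At the general point of $\mathfrak J$, the moduli spaces of ideal sheaves and
of stable maps are isomorphic, and they are smooth of the expected dimension.
So a component shared by the two theories carries a cycle which lies outside
the span of all the Gromov-Witten classes of $X$. In particular,
Conjecture~\ref{conj} fails for individual components of the space of stable
maps, even for toric targets.

The proof of Theorem~\ref{thm} occupies Sect.~\ref{sect_taut} and
Sect.~\ref{sect_cov}. A map from a curve $C$ to $\F_k$ is a pair of rational
functions $(t,y)$. We describe these pairs as a degeneracy locus whose virtual
class is tautological, and hence zero. This follows the method of Faber
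\cite{Fab} and its use for tetragonal curves by Canning and Larson
\cite{CL1, CL2}, which is the earlier work closest to ours. Besides the Severi
variety, the locus contains the maps which factor through a double cover.
They form an excess component, and the main point is that its contribution is
not zero. Over a double cover of an elliptic curve $E$, the functions $t$ are
parametrized by $\Pic^2(E)$, a single orbit of the translations of $E$.
In \cite{EQ}, translations preserve the obstruction theory and their orbits
contribute nothing. Here they move the branch divisor, and the obstruction
bundle turns out to be ample. The positivity theorems of Fulton and Lazarsfeld
\cite{FL1, FL2} then apply, whatever the scheme structure of the component
may be.

We do not prove a new case of the numerical correspondence, and we neither
prove nor disprove Conjecture~\ref{conj}. We have also not determined the
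constant $c$, nor whether a Severi variety of $\PP^2$ can have a
non-tautological class.

\section{\bf Tautological relations}
\label{sect_taut}
\subsection{\bf Tautological classes}
\label{subsect_taut}

We work over $\C$, and Chow groups have rational coefficients. Let
$R^*(\M_g) \subset A^*(\M_g)$ be the subring generated by the $\kappa$
classes. A cohomology class is tautological if it comes from $R^*(\M_g)$.
Let $\M_g^\circ \subset \M_g$ be the open substack of curves admitting no
nonconstant map of degree at most $3$ to $\PP^1$.

Let $\mathfrak C^n$ be the $n$-th fiber power of the universal curve over
$\M_g$. Let $\pi$ be the universal curve over $\mathfrak C^n$, and let $\E$
be the Hodge bundle. For an effective combination $G$ of the $n$ sections of
$\pi$, we have the bundle of principal parts and its coboundary map
\[
\mathcal P(G) = \pi_*\big(\OO(G)/\OO\big), \qquad
\delta_G: \mathcal P(G) \to R^1\pi_*\OO = \E^\vee.
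\]
The rank of $\mathcal P(G)$ is $\deg G$. At a pointed curve $C$, the kernel
of $\delta_G$ is $H^0(C, \OO(G))/\C$ and the cokernel is $H^1(C, \OO(G))$.

We shall use four known facts.

\medskip\noindent
(T1) (Looijenga \cite{Loo}) $R^i(\M_g) = 0$ for $i \ge g-1$.

\medskip\noindent
(T2) (see \cite{Fab}) Every polynomial in the Chern classes of $\E$ and of
the bundles $\mathcal P(G)$ pushes forward from $\mathfrak C^n$ into
$R^*(\M_g)$.

\medskip\noindent
(T3) (\cite{PV}; see also \cite{CL1}) Every class in $A^*(\M_g)$ supported on
$\M_g \setminus \M_g^\circ$ is tautological.

\medskip\noindent
(T4) (\cite{vZ, ACC}) The class of $B_{g,h}$ in $H^*(\M_g; \Q)$ is not
tautological, hence nonzero, if $h=1$ and $g=12$, if $h=1$ and $g \ge 16$ is
even, or if $h=2$ and $g \ge 17$ is odd.

\medskip
The loci $B_{g,h}$ are closed in $\M_g$. In our range of genera, $B_{g,1}$
and $B_{g,2}$ are irreducible.

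\begin{lemma} \label{lma_biell}
For $g \ge 9$, we have $A_{2g-3}(B_{g,1}) = 0$.
\end{lemma}
\begin{proof}
Let $P \to \M_{1,1}$ be the projective bundle whose fiber over $(E,O)$ is
$|(2g-2)O|$, and let $P^\circ \subset P$ consist of the reduced divisors.
Since $A^1(\M_{1,1}) = 0$, we have $A^1(P) = \Q$. The complement of $P^\circ$
is a divisor of positive degree on the fibers, so $A^1(P^\circ) = 0$.

A line bundle of degree $g-1$ on a curve of genus $1$ equals $\OO((g-1)O)$
for exactly $(g-1)^2$ points $O$. Hence a $\mu_2$-gerbe over $P^\circ$ is a
finite \'etale cover of the stack of bielliptic covers. It maps finitely onto
$B_{g,1}$, and so $A^1(P^\circ)$ surjects onto $A_{2g-3}(B_{g,1})$.
\end{proof}

\subsection{\bf The computations}
\label{subsect_taut_comp}

The following notation is in force up to Proposition~\ref{prop_rel}.

\begin{notation} \label{nota}
(i) Fix $h \in \{1,2\}$, $a \in \{0,1\}$, $\ell \in \{2,3\}$ and an integer
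$k > h$. Put
\[
g = 3k+2a+\ell+h, \qquad N = 2g-1-h = g+3k+2a+\ell-1.
\]
Thus $g \ge 3k+3 \ge 9$. Write $V = V_g(k,a,\ell)$ and $B = B_{g,h}$.

(ii) Let $\mathfrak C$ be the part of $\mathfrak C^{\ell+a}$ lying over
$\M_g^\circ$. Its sections are called $x_1, \ldots, x_\ell$ and, when $a=1$,
also $p$. Put
\[
\Delta = \begin{cases} 2x_1+x_2+x_3 & \text{if } \ell = 3,\\
2x_1+2x_2 & \text{if } \ell = 2, \end{cases}
\qquad
D = \begin{cases} 0 & \text{if } a = 0,\\ p & \text{if } a = 1. \end{cases}
\]

(iii) For a vector bundle $\mathcal F$, let $P(\mathcal F)$ be the bundle of
lines in $\mathcal F$, with tautological subbundle $\OO(-1)$.
\end{notation}

Let $\HH \subset P(\mathcal P(\Delta))$ be the zero scheme of the map
$\OO(-1) \to \E^\vee$ induced by $\delta_\Delta$ over $\mathfrak C$. A point
of $\HH$ is a point of $\mathfrak C$ together with a nonconstant function
$t \in H^0(C, \OO(\Delta))$, taken up to affine transformations. Since
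$[C] \in \M_g^\circ$, the polar divisor of $t$ is exactly $\Delta$, and
$1, t$ form a basis of $H^0(C, \OO(\Delta))$.

\begin{lemma} \label{lma_H}
The stack $\HH$ has pure dimension $2g+\ell+a$, and its class in
$P(\mathcal P(\Delta))$ is $c_g(\E^\vee(1))$.
\end{lemma}
\begin{proof}
The stack $P(\mathcal P(\Delta))$ is smooth of dimension $3g+\ell+a$, and
$\HH$ is cut out by a section of a bundle of rank $g$. So it is enough to
bound $\dim \HH$ from above. The map $t$ has degree $4$ and at most $\ell$
points over $\infty$. By the Riemann-Hurwitz formula, it has at most
$2g+2+\ell$ finite branch points. They determine $(C, t, x_1, \ldots, x_\ell)$
up to finitely many choices. Dividing by the affine group and adding the
point $p$ gives $\dim \HH \le 2g+\ell+a$.
\end{proof}

On $\HH$, let $\mathcal V \subset \pi_*\OO(\Delta)$ be the preimage of
$\OO(-1)$. It is an extension of $\OO(-1)$ by $\OO$. The functions
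$1, t, \ldots, t^k$ are linearly independent on each fiber. Hence
multiplication identifies $\Sym^k \mathcal V/\OO$ with a subbundle of
$\mathcal P(k\Delta+D)$, and $\delta_{k\Delta+D}$ vanishes on it. Let
$\mathcal Q$ be the quotient bundle, which has rank $3k+a$, and let
\[
\delta: \mathcal Q \to \E^\vee
\]
be the induced map. From now on, $\OO(1)$ refers to $P(\mathcal Q)$. Define
$\ZZ \subset P(\mathcal Q)$ to be the zero scheme of the section of
$\E^\vee(1)$ given by $\delta$. A point of $\ZZ$ is a point of $\HH$ together
with a line
\begin{equation} \label{y}
\langle y \rangle \subset
H^0(C, \OO(k\Delta+D)) \big/ \langle 1, t, \ldots, t^k \rangle.
\end{equation}
Since $P(\mathcal Q)$ has pure dimension $N+g$, the localized top Chern class
of $\E^\vee(1)$ is a class $[\ZZ]^\vir \in A_N(\ZZ)$. The projection
$\mu: \ZZ \to \M_g^\circ$ is proper.

We call a point of $\ZZ$ {\it simple} if $t$ and $y$ generate the function
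field $\C(C)$. The dimension count in the next lemma is the usual one for
curves on toric surfaces (compare \cite{Tyo}).

\begin{lemma} \label{lma_simple}
{\rm (i)} The locus of simple points of $\ZZ$ has dimension at most $N$.

{\rm (ii)} Up to a subset of dimension less than $N$, the closure of its
image in $\M_g^\circ$ is $V \cap \M_g^\circ$. A general point of each
component of $V \cap \M_g^\circ$ is the image of a simple point.

{\rm (iii)} A point of $\ZZ$ which is not simple lies over $B_{g,h'}$ for some
$h' \ge 1$.
\end{lemma}
\begin{proof}
Consider a family of triples $(C,t,y)$ with $\C(C) = \C(t,y)$, in which each
triple occurs finitely many times. We may assume that the base $T$ is smooth
and that the zeros and poles of $t$ and $y$ form $r$ disjoint sections.
We claim that
\begin{equation} \label{dim_T}
\dim T \le g+r-1.
\end{equation}
Contracting $d\log t \wedge d\log y$ with a tangent vector of $T$ gives a
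$1$-form on the fiber with at most simple poles at the $r$ points. Such forms
make up a space of dimension $g+r-1$. If (\ref{dim_T}) failed, then
$d\log t \wedge d\log y$ would vanish over an analytic arc in $T$. The image
of $(t,y)$ would be constant along this arc, and so would the triple. This
proves the claim.

Each point of $\ZZ$ is represented by a family of pairs $(t,y)$ of dimension
$k+4$. The function $t$ has at most $4$ zeros and $\ell$ poles. The function
$y$ has at most $4k+a$ zeros, and at most $a$ poles away from $\Delta$. So
$r \le 4k+2a+\ell+4$.

Suppose first that $a=0$ or $y \notin H^0(\OO(k\Delta))$. Then $(C,t,y)$
determines the marked points up to finitely many choices. By (\ref{dim_T}),
these simple points form a locus of dimension at most
\[
g+(4k+2a+\ell+4)-1-(k+4) = N.
\]
View $\F_k$ as the total space of $\OO_{\PP^1}(k)$ completed by its negative
section. Then the triples just considered are exactly the normalizations of
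the integral curves of geometric genus $g$ in $|4\sigma+af|$ whose fiber over
$t=\infty$ is $\Delta$, subject to $[C] \in \M_g^\circ$. So their images are
dense in $V \cap \M_g^\circ$.

Suppose next that $a=1$ and $y \in H^0(\OO(k\Delta))$. Now the bound for $r$
drops by $2$, while $p$ moves freely. These simple points form a locus of
dimension at most $N-1$. This proves (i) and (ii).

For (iii), note that $y \notin \C(t)$. Indeed, as $\deg D < 4$, a function of
$t$ with poles bounded by $k\Delta+D$ is a polynomial of degree at most $k$.
Since $[\C(C):\C(t)] = 4$, the field $\C(t,y)$ has index $2$ at a point which
is not simple. Its genus is positive because $C$ is not hyperelliptic.
\end{proof}

\begin{proposition} \label{prop_zero}
We have $\mu_*[\ZZ]^\vir = 0$ in $A_N(\M_g^\circ)$.
\end{proposition}
\begin{proof}
The image of $[\ZZ]^\vir$ in $A_*(P(\mathcal Q))$ is $c_g(\E^\vee(1))$. Its
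pushforward to $\HH$ is a polynomial in the Chern classes of $\E$ and
$\mathcal Q$, capped with $[\HH]$. If $\xi$ is the hyperplane class of
$P(\mathcal P(\Delta))$, then
\[
c(\mathcal Q) = c\big(\mathcal P(k\Delta+D)\big) \prod_{j=1}^k (1-j\xi)^{-1}.
\]
By Lemma~\ref{lma_H}, the pushforward to $\mathfrak C$ is therefore a
polynomial in the Chern classes of $\E$, $\mathcal P(\Delta)$ and
$\mathcal P(k\Delta+D)$. So $\mu_*[\ZZ]^\vir$ is the restriction of a
tautological class, by (T2). Its codimension is $3g-3-N = g-2+h$, and it
vanishes by (T1).
\end{proof}

\section{\bf Double covers}
\label{sect_cov}
\subsection{\bf Cones and positivity}
\label{subsect_cones}

Let $\mathcal F$ be a vector bundle of rank $u$ on a projective scheme, and
let $K \subset \mathcal F$ be an irreducible closed cone of dimension $u$.
Write $z(K, \mathcal F)$ for the intersection number of $K$ with the zero
section. If $K$ is the preimage of a cone $K'$ under a surjection of bundles
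$\mathcal F \to \mathcal F'$, then $z(K, \mathcal F) = z(K', \mathcal F')$.
We need two results of Fulton and Lazarsfeld.

\medskip\noindent
(P1) (\cite{FL2}, \cite[Sect.~8.2]{Laz}) If $\mathcal F$ is ample, then
$z(K, \mathcal F) > 0$.

\medskip\noindent
(P2) (\cite{FL1}, \cite[Sect.~6.3]{Laz}) Let $(E,O)$ be an elliptic curve and
$d \ge 1$. Let $\mathcal L_d$ be the Poincar\'e bundle on $E \times \Pic^d(E)$
which is trivial on $\{O\} \times \Pic^d(E)$. Then the direct image of
$\mathcal L_d$ on $\Pic^d(E)$ has ample dual.

\medskip
Let $\mathfrak K \subset \E^\vee(1)|_\ZZ$ be the normal cone of $\ZZ$ in
$P(\mathcal Q)$. It has pure dimension $N+g$, and $[\ZZ]^\vir$ is its
intersection with the zero section \cite[Sect.~14.1]{Ful}. The following is a
special case of the invariance of normal cones under tangent vectors
\cite{BF}.

\begin{lemma} \label{lma_inv}
The fiber of $\mathfrak K$ over each point of $\ZZ$ is invariant under
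translation by $(\operatorname{im} \delta) \otimes \OO(1)$.
\end{lemma}
\begin{proof}
Near the given point $y_0$, identify $P(\mathcal Q)$ with a bundle of affine
hyperplanes in $\mathcal Q$. Then $\mathfrak K$ is the limit of the graphs of
$\lambda \delta$ as $\lambda \to \infty$. Let $q$ be a local section of
$\mathcal Q$ parallel to these hyperplanes. The graph of $\lambda\delta$ is
preserved by
\[
(y,e) \mapsto (y+q/\lambda, \; e+\delta(q)).
\]
So the limit is preserved by translation by $\delta(q)$. Since
$\delta(y_0) = 0$, the vectors $\delta(q)$ fill the image of $\delta$ at $y_0$.
\end{proof}

\subsection{\bf The computations}
\label{subsect_cov_comp}

We first describe the fibers of $\mu$ over double covers.

\begin{lemma} \label{lma_cover}
Let $\phi: C \to \Gamma$ be a double cover, where $C$ has genus $g$ and
$\Gamma$ has genus $h' \in \{1,2\}$. Write
$\phi_*\OO_C = \OO_\Gamma \oplus \eta^{-1}$.

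{\rm (i)} We have $[C] \in \M_g^\circ$. Every line bundle $A$ of degree $4$
on $C$ with $h^0(A) = 2$ is the pullback of a line bundle $A_0$ of degree $2$
on $\Gamma$ with $h^0(A_0) = 2$.

{\rm (ii)} For such $A$ and every $p \in C$,
\[
H^0(A^k(p)) = H^0(A^k) = \phi^*H^0(A_0^k), \qquad
H^1(A^k) = H^1(A_0^k \otimes \eta^{-1}).
\]
In particular, no point of $\ZZ$ over $[C]$ is simple.

{\rm (iii)} The loci $B_{g,1}$ and $B_{g,2}$ are disjoint.
\end{lemma}
\begin{proof}
If a map $C \to \PP^1$ of degree at most $4$ did not factor through $\phi$,
the Castelnuovo-Severi inequality would give $g \le 2h'+3 \le 7$. As $\Gamma$
is not rational, (i) follows. The same inequality gives $g \le 7$ for a curve
in $B_{g,1} \cap B_{g,2}$, and (iii) follows.

For (ii), we use $\phi_*A^k = A_0^k \oplus (A_0^k \otimes \eta^{-1})$. The
first summand has no $H^1$, since $2k > 2h'-2$. The second has no $H^0$, since
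$\deg \eta = g+1-2h' \ge 3k$. Finally, $K_C \otimes A^{-k}$ is the pullback of
$K_\Gamma \otimes \eta \otimes A_0^{-k}$. This bundle has degree
$g-1-2k \ge 4$, so it has no base points. By the Riemann-Roch theorem,
$h^0(A^k(p)) = h^0(A^k)$.
\end{proof}

Fix $[C] \in B$, with double cover $\phi: C \to \Gamma$. Let
$T \subset C^\ell$ be the reduced closed subscheme where
$h^0(\OO(\Delta)) = 2$. It is nonempty, since we may take
$\Delta = \phi^*(2e)$ for any $e \in \Gamma$ with $h^0(\OO(2e)) = 2$. By
Lemma~\ref{lma_cover}, the spaces
\[
H^0(\OO(k\Delta)) \big/ \Sym^k H^0(\OO(\Delta)) \qquad \text{and} \qquad
H^1(\OO(k\Delta))
\]
form vector bundles $W$ and $U$ on $T$. The rank of $W$ is $k-h \ge 1$. Put
$Y = P(W)$. By (\ref{y}) and Lemma~\ref{lma_cover}~(ii),
\begin{equation} \label{fiber}
\mu^{-1}([C])_{\rm red} = Y \times C^a,
\end{equation}
and $\OO(1)$ restricts to the pullback of $\OO_Y(1)$.

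\begin{lemma} \label{lma_ample}
The vector bundle $U(1)$ on $Y$ is ample.
\end{lemma}
\begin{proof}
A pencil on $C$ without base points has only finitely many nonreduced
members. Hence the map $T \to \Pic^4(C)$ is finite.

Let $h=2$. Then $A_0 = K_\Gamma$, so $T$ is a finite set. Thus $Y$ is a
disjoint union of projective spaces, and $U(1)$ is a sum of copies of $\OO(1)$.

Let $h=1$, and put $J = \Pic^2(\Gamma)$. Since $\phi$ is ramified, $\phi^*$
embeds $J$ in $\Pic^4(C)$, and we get a finite map $T \to J$. The bundle
$\OO(\Delta)$ on $C \times T$ is the pullback of the Poincar\'e bundle
$\mathcal L = \mathcal L_2$, up to a line bundle from $T$. Such a twist changes
$U$ and $W$ by the same line bundle, and does not change $U(1)$. As finite
pullbacks preserve ampleness, we may replace $T$ by $J$ and take
\[
W = \rho_*\mathcal L^k \big/ \Sym^k \rho_*\mathcal L, \qquad
U = \big(\rho_*(\eta \otimes \mathcal L^{-k})\big)^\vee,
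\]
where $\rho: \Gamma \times J \to J$ is the projection. The formula for $U$
comes from Lemma~\ref{lma_cover}~(ii) and Serre duality.

The bundles $\mathcal L^k$ and $\eta \otimes \mathcal L^{-k}$ are the
pullbacks of $\mathcal L_{2k}$ and $\mathcal L_{g-1-2k}$ under finite maps from
$J$. By (P2), both $(\rho_*\mathcal L^k)^\vee$ and $U$ are ample on $J$. Next,
$\mathcal L$ defines a double cover from $\Gamma \times J$ to a $\PP^1$-bundle
over $J$. Its involution acts on $\rho_*\mathcal L^k$, with invariant part
$\Sym^k \rho_*\mathcal L$. So $W$ is a direct summand of $\rho_*\mathcal L^k$,
and $W^\vee$ is ample. In other words, $\OO_Y(1)$ is ample. The pullback of $U$
to $Y$ is nef, and so $U(1)$ is ample.
\end{proof}

\begin{lemma} \label{lma_pos}
Let $K \subset H^1(\OO_C) \otimes \OO(1)$ be an irreducible closed cone of
dimension $g$ over $Y \times C^a$. If $K$ is invariant under translation by
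$(\operatorname{im}\delta) \otimes \OO(1)$, then its intersection number with
the zero section is positive.
\end{lemma}
\begin{proof}
The image of $\delta$ is the kernel of the composite surjection
\[
H^1(\OO_C) \to U = H^1(\OO(k\Delta)) \to H^1(\OO(k\Delta+D)).
\]
Hence $K$ is the preimage of an irreducible cone $K' \subset U(1) \times C^a$.
Its dimension is $u = \operatorname{rank} U$, and it has the same intersection
number as $K$. If $a=0$, we conclude by Lemma~\ref{lma_ample} and (P1).

Let $a=1$, and let $K'' \subset U(1)$ be the image of $K'$. It is a closed
cone over $Y$, because $C$ is projective. We claim that $K' \to K''$ is
generically finite. If not, then $K' = K'' \times C$ and $\dim K'' = u-1$.
By our hypothesis, each fiber of $K''$ over $Y$ is then invariant under the
lines
\[
\ker\big(H^1(\OO(k\Delta)) \to H^1(\OO(k\Delta+p))\big) \otimes \OO(1)
\]
for all $p \in C$ at once. By Serre duality, this kernel is spanned by the
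evaluation of sections of $K_C(-k\Delta)$ at $p$. These evaluations span
$H^1(\OO(k\Delta))$. So $K''$ contains a whole fiber of $U(1)$, contradicting
$\dim K'' = u-1$. The claim follows. By the projection formula, the
intersection number of $K'$ is a positive multiple of $z(K'', U(1))$, which is
positive by Lemma~\ref{lma_ample} and (P1).
\end{proof}

\begin{proposition} \label{prop_rel}
Let $V_1, \ldots, V_s$ be the $N$-dimensional irreducible components of $V$
which meet $\M_g^\circ$. There are rational numbers $m_i \ge 0$ and $m > 0$
such that
\begin{equation} \label{rel}
\sum_{i=1}^s m_i [V_i] + m [B] = 0 \qquad \text{in } A_N(\M_g).
\end{equation}
\end{proposition}
\begin{proof}
For $h' \ge 3$, we have $\dim B_{g,h'} < N$. So Lemma~\ref{lma_simple} gives
\[
\mu(\ZZ) \subset V_1 \cup \cdots \cup V_s \cup B_{g,1} \cup B_{g,2} \cup \Sigma
\]
for a closed subset $\Sigma$ of dimension less than $N$. If $h=1$, then
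$\dim B_{g,2} < N$. If $h=2$, then $A_N(B_{g,1}) = 0$ by
Lemma~\ref{lma_biell}. In both cases,
\[
\mu_*[\ZZ]^\vir = \sum_{i=1}^s m_i [V_i] + m [B]
\]
in the Chow group of the part of this union lying in $\M_g^\circ$. By
Lemma~\ref{lma_simple}~(ii) and Lemma~\ref{lma_cover}, no $V_i$ is contained in
$B_{g,1} \cup B_{g,2}$, and these two loci are disjoint. Thus
$V_1, \ldots, V_s, B$ are distinct irreducible components of the union, and each
coefficient can be computed near a general point of its component.

Near a general point of $V_i$, all the points of $\ZZ$ are simple. By
Lemma~\ref{lma_simple}~(i), $\ZZ$ has the expected dimension there, and
$[\ZZ]^\vir$ is effective. Hence $m_i \ge 0$.

Near a general point of $B$, the image of $\ZZ$ is $B$, by (\ref{fiber}).
Pass to an \'etale chart and shrink it. We may then assume that $B$ is smooth
and that every irreducible component of $\mathfrak K$, with its reduced
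structure, is flat over $B$. There is at least one such component. Restriction
to a fiber commutes with intersection with the zero section. So for general
$[C] \in B$,
\[
m = \sum_j n_j \, z\big(K_j, \, H^1(\OO_C) \otimes \OO(1)\big), \qquad n_j > 0,
\]
where the $K_j$ are the irreducible components of the fiber of $\mathfrak K$
over $[C]$. They are cones of dimension $g$ over $Y \times C^a$, and the sum
is not empty.

On $Y \times C^a$, the map $\delta$ has constant rank by
Lemma~\ref{lma_cover}~(ii). The vector bundle
$(\operatorname{im}\delta) \otimes \OO(1)$ preserves the union of the $K_j$ by
Lemma~\ref{lma_inv}. It preserves each $K_j$, since the translates of $K_j$
form an irreducible set containing $K_j$. Now Lemma~\ref{lma_pos} gives $m>0$.

By Proposition~\ref{prop_zero}, the left side of (\ref{rel}) restricts to zero
on $\M_g^\circ$. So it is supported on $\M_g \setminus \M_g^\circ$. It is
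tautological by (T3), and it vanishes by (T1).
\end{proof}

\begin{remark}
Take $(k,a,\ell,h) = (2,0,3,1)$, so that $g = 10$. The curves in $|4\sigma|$ on
$\F_2$ have arithmetic genus $9$, and $V$ is empty. Then (\ref{rel}) says that
$[B_{10,1}] = 0$. This agrees with the known result (see \cite{CL2}).
\end{remark}

It remains to pass from the surface $\F_2$ to a threefold.

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $S = \F_2$. The direct image of $\OO_S(2\sigma+f)$ on $\PP^1$ is
$\OO(1) \oplus \OO(3) \oplus \OO(5)$, so $S$ embeds in $X$ as a conic bundle.
Let $H$ and $F$ be the hyperplane class and the fiber class of $X$. Then
\[
H|_S = 2\sigma+f, \quad K_X = -3H+7F, \quad K_S = -2\sigma, \quad
N_{S/X} = \OO_S(4\sigma-4f).
\]
Let $C \in |4\sigma+f|$ be general, and let $\beta$ be its class in $X$. The
curve $C$ is smooth of genus $12$. It meets the negative section of $S$ at one
point $p$, and it is transverse to the fiber there. With $A = \OO_C(f)$, we
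have $\OO_C(\sigma) = A^2(p)$. Therefore
\[
K_C = \OO_C(H) = A^5(2p), \qquad N_{S/X}|_C = A^4(4p).
\]
So $H^1(N_{S/X}|_C)$ is dual to $H^0(A(-2p)) = 0$. Also $H^1(N_{C/S}) = 0$,
since $C^2 = 40 > 22$. Hence $H^1(N_{C/X}) = 0$. Thus
$\mathfrak I_{-11}(X, \beta)$ is smooth at $C$, of dimension
$-K_X \cdot \beta = 38$. Let $\mathfrak J$ be the component through $C$. This
proves (i).

The automorphism group of $\OO(1) \oplus \OO(3) \oplus \OO(5)$ has dimension
$14$, so $\operatorname{Aut}^0(X)$ has dimension $14-1+3 = 16$. The embedding
$X \subset \PP^{11}$ given by $H$ restricts to the canonical embedding of $C$.
Hence $C$ spans $\PP^{11}$, and its stabilizer in $\operatorname{Aut}^0(X)$ is
finite. By Theorem~\ref{thm}, $\dim V_{12}(2,1,3) = 22$. So the translates of
the general members of $|4\sigma+f|$ under $\operatorname{Aut}^0(X)$ form an
irreducible family of dimension at least $22+16 = 38$. This family is dense in
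$\mathfrak J$, and the closure of the image of $\mathfrak J$ is
$V_{12}(2,1,3)$. Now (ii) follows from Theorem~\ref{thm}.

Finally, the Gromov-Witten classes of the toric variety $X$ are tautological
by \cite{GP1}. Since $R^{11}(\M_{12}) = 0$ by (T1), we obtain (iii).
\end{proof}

\end{document}
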